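\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{numtheorem}[1]{\par\medskip\noindent{\bf Theorem~#1.}\em}{\par\medskip}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{{\bf k}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

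\title{Linear inequalities for face numbers under Serre's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all linear inequalities satisfied by the $h$-vectors of a class of $d$-dimensional graded algebras with Serre's condition $(S_r)$. The class contains the Stanley--Reisner rings and the $F$-pure rings with this condition. The resulting cone is simplicial: it consists of the vectors whose normalized face numbers have nonnegative differences up to order $r$. We prove that simplicial complexes span the same cone when $d\le r+2$, and a strictly smaller one when $d\ge 6r-5$. For $r=2$ we decide, in every dimension, which extremal rays are limits of complexes; all of them are if and only if $d\le 6$. In particular, we obtain all linear inequalities for the face numbers of $(S_r)$ complexes of dimension at most four.
\end{abstract}

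\maketitle

\section{Introduction}

In this paper we look for all the linear inequalities that Serre's condition $(S_r)$ imposes on the face numbers of a simplicial complex and, more generally, on the Hilbert function of a graded algebra. We solve the algebraic problem in every dimension and the combinatorial problem in dimension at most four. We also show that the two problems have different answers in general.

Fix an infinite field $\kk$ and integers $2\le r\le d$. A ring $R$ satisfies $(S_r)$ if $\depth R_{\mathfrak p}\ge\min\{r,\height\mathfrak p\}$ for all primes $\mathfrak p$. A simplicial complex satisfies $(S_r)$ if its Stanley--Reisner ring over $\kk$ does, and complexes satisfying $(S_2)$ are called {\em normal}. It is an open problem to characterize the $h$-vectors $(h_0,\dots,h_d)$ of the $(d-1)$-dimensional $(S_r)$ complexes. The following is known.
\begin{enumerate}
\item[1.] For $r=d$ the complex is Cohen--Macaulay, and the $h$-vectors are exactly the $M$-vectors \cite[Ch.~II]{St}. For $(d,r)=(3,2)$ a characterization was conjectured by Terai \cite{T} and proved by Murai \cite{Mu}.
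\item[2.] Murai and Terai \cite{MT} proved that $(h_0,\dots,h_r)$ is an $M$-vector and that $h_r+\dots+h_d\ge0$. Goodarzi, Pournaki, Seyed Fakhari and Yassemi \cite{GPSY} extended the last inequality to
\begin{equation}\label{eq:gpsy}
\sum_{j=r}^d\binom{j-r+i}{i}h_j\ge0\qquad(0\le i\le r).
\end{equation}
\item[3.] The proof in \cite{MT} rests on a regularity bound for deficiency modules. Dao, Ma and Varbaro \cite{DMV} established this bound, and with it the inequalities of Murai and Terai, for algebras with $F$-pure or Du Bois singularities.
\end{enumerate}
Outside the cases in item 1, these results do not say whether further linear inequalities exist, nor whether those valid for complexes are also valid for algebras. These are the questions we address.

Let $R$ be a standard graded $\kk$-algebra of Krull dimension $d$ with irrelevant ideal $\mm$. Its $i$-th deficiency module $K^i(R)$ is the graded dual of $H^i_\mm(R)$.

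\begin{definition}\label{def:admissible}
The algebra $R$ is {\em $r$-admissible} if
\begin{enumerate}
\item[(A1)] $R$ satisfies $(S_r)$;
\item[(A2)] $\reg K^i(R)\le i-r$ for all $i<d$;
\item[(A3)] $H^i_\mm(R)_j=0$ for all $i$ and all $j>0$.
\end{enumerate}
\end{definition}

Stanley--Reisner rings satisfying $(S_r)$ are $r$-admissible: (A2) is shown in \cite{MT}, and (A3) follows from Hochster's formula. The same holds for $F$-pure algebras satisfying $(S_r)$: here (A2) is shown in \cite{DMV}, and (A3) holds because Frobenius acts injectively on local cohomology.

The Hilbert series of an $r$-admissible algebra can be written as
\[
\frac{h_0+h_1t+\dots+h_dt^d}{(1-t)^d}=\sum_{s=0}^d f_{s-1}\Bigl(\frac t{1-t}\Bigr)^s
\]
(see Lemma~\ref{lem:extend}). For a Stanley--Reisner ring, $f_{s-1}$ is the number of faces with $s$ vertices. We call
\[
u_s:=f_{s-1}\Big/\binom ds\qquad(0\le s\le d)
\]
the {\em normalized face numbers}, and write $(\delta u)_s=u_{s+1}-u_s$. Let
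\[
\cS_{d,r}\subseteq\cA_{d,r}\subseteq\R^{d+1}
\]
be the closed convex cones spanned by the vectors $u$ of the $(d-1)$-dimensional $(S_r)$ complexes and of the $d$-dimensional $r$-admissible algebras, respectively. To describe these cones is to find all valid linear inequalities. Our first result does this for algebras.

\begin{numtheorem}{\ref{thm:algebras}}
The cone $\cA_{d,r}$ is simplicial. It is defined by the inequalities
\[
h_j\ge0\quad(0\le j<r),\qquad\sum_{j=r}^d\binom jr\binom{d-j}kh_j\ge0\quad(0\le k\le d-r).
\]
Equivalently, $u\in\cA_{d,r}$ if and only if $u,\delta u,\dots,\delta^ru$ are all nonnegative.
\end{numtheorem}

For complexes, these inequalities can also be obtained by applying \cite{MT} to links (Remark~\ref{rem:links}). What is new is their validity for algebras, and their completeness. The extremal rays of the cone are spanned by the vectors $b^{(j)}$, $0\le j<r$, and $w^{(q)}$, $r\le q\le d$, where
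\begin{equation}\label{eq:rays}
b^{(j)}_s=\binom sj,\qquad
w^{(q)}_s=\begin{cases}\binom{s-q+r-1}{r-1}&\text{if }s\ge q,\\ 0&\text{if }s<q.\end{cases}
\end{equation}
The $b^{(j)}$ are limits of Cohen--Macaulay complexes. For normal complexes we determine which of the remaining rays occur.

\begin{numtheorem}{\ref{thm:normal}}
Let $r=2$ and $2\le q\le d$. Then $w^{(q)}\in\cS_{d,2}$ if and only if $q\in\{2,d-1,d\}$ or $(d,q)\in\{(5,3),(6,3),(6,4)\}$.
\end{numtheorem}

Our last result compares the two cones.

\begin{numtheorem}{\ref{thm:compare}}
Let $2\le r\le d$.
\begin{enumerate}
\item If $d\le r+2$, then $\cS_{d,r}=\cA_{d,r}$.
\item $\cS_{d,2}=\cA_{d,2}$ if and only if $d\le6$.
\item If $d\ge6r-5$, then $\cS_{d,r}\ne\cA_{d,r}$.
\end{enumerate}
In particular, for every $r$, the inequalities of Theorem~\ref{thm:algebras} imply all linear inequalities on the face numbers of $(S_r)$ complexes of dimension at most four.
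\end{numtheorem}

These results fall short of a characterization of the individual $h$-vectors, which would involve nonlinear conditions. We also do not determine $\cS_{d,r}$ outside the cases of equality in Theorem~\ref{thm:compare}.

The plan is the following. Section~\ref{sec:prelim} collects basic facts about Serre's condition and normalized face numbers. In Section~\ref{sec:syz} we derive Theorem~\ref{thm:algebras} from Boij--S\"oderberg theory. Section~\ref{sec:slabs} constructs two families of extremal complexes for every $r$, and Section~\ref{sec:normal} treats normal complexes. Section~\ref{sec:compare} contains the proof of Theorem~\ref{thm:compare} and some open questions.

\section{Serre's condition}\label{sec:prelim}

In this section we recall two criteria for Serre's condition and rewrite our inequalities in terms of the vector $u$. For background on face rings see \cite{St}. Homology is taken with coefficients in $\kk$ unless stated otherwise, and $[n]=\{1,\dots,n\}$.

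Let $\Delta$ be a pure complex of dimension $d-1$. Its faces of dimension $d-2$ are called {\em ridges}. A set of facets is {\em connected} if any two of its members are joined by a sequence of members in which consecutive facets share a ridge. We use the following standard facts (see \cite{MT}).
\begin{enumerate}
\item[(C1)] $\Delta$ satisfies $(S_r)$ if and only if $\widetilde H_i(\lk F)=0$ for all faces $F$, including $F=\emptyset$, and all $i<\min\{r-1,\dim\lk F\}$.
\item[(C2)] $\Delta$ is normal if and only if, for every face $F$, the set of facets containing $F$ is connected.
\end{enumerate}
Shellable complexes are Cohen--Macaulay, and so satisfy $(S_r)$ for all $r$.

For $0\le k\le d-r$ put
\[
L_k=\sum_{j=r}^d\binom jr\binom{d-j}kh_j,
\]
and let $\cC_{d,r}$ be the cone of all $u\in\R^{d+1}$ for which $h_0,\dots,h_{r-1},L_0,\dots,L_{d-r}$ are nonnegative.

\begin{lemma}\label{lem:cone}
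If $m+r+k=d$ with $m,k\ge0$, then
\[
(\delta^ru)_m=\frac{m!\,r!\,k!}{d!}\,L_k.
\]
Moreover $(\delta^ju)_0=h_j/\binom dj$ for all $j$. Consequently $\cC_{d,r}$ consists of the $u$ for which $u,\delta u,\dots,\delta^ru$ are nonnegative, and it is the simplicial cone spanned by the vectors \eqref{eq:rays}. The only defining form that does not vanish on $w^{(q)}$ is $L_{d-q}$.
\end{lemma}

\begin{proof}
From $f_{s-1}=\sum_j\binom{d-j}{s-j}h_j$ we get $u_s=\sum_jh_j\binom sj/\binom dj$. Hence
\[
(\delta^iu)_m=\sum_jh_j\binom m{j-i}\Big/\binom dj.
\]
For $m=0$ this is the second formula. For $i=r$ it is the first, because
\[
\binom m{j-r}\Big/\binom dj=\frac{m!\,r!\,k!}{d!}\binom jr\binom{d-j}k.
\]
If $\delta^{i+1}u\ge0$ and $(\delta^iu)_0\ge0$, then $\delta^iu\ge0$. This gives the description by differences. Finally, the vectors $b^{(j)}$ and $w^{(q)}$ form the basis dual to the linear forms $(\delta^ju)_0$, $j<r$, and $(\delta^ru)_{q-r}$, $r\le q\le d$.
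\end{proof}

\begin{lemma}\label{lem:CM}
The vectors $b^{(0)},\dots,b^{(r-1)}$ and $w^{(d)}$ lie in $\cS_{d,r}$.
\end{lemma}

\begin{proof}
Let $0\le j\le d$. Join the complex of all subsets of $[n]$ of size at most $j$ with a simplex on $d-j$ further vertices. The result is Cohen--Macaulay, with $h_i=\binom{n-j+i-1}i$ for $i\le j$ and $h_i=0$ for $i>j$. As $n\to\infty$, the ray through its vector $u$ tends to the ray through $\bigl(\binom sj\bigr)_s$. This is $b^{(j)}$ for $j<r$, and $w^{(d)}$ for $j=d$.
\end{proof}

\begin{remark}\label{rem:links}
For a pure complex, counting pairs of nested faces gives
\[
L_k=\sum_{|F|=d-r-k}h_r(\lk F);
\]
see \cite{PSY} for identities of this type. Links inherit $(S_r)$. Thus, for complexes, $L_k\ge0$ also follows from the inequality $h_r\ge0$ of Murai and Terai.
\end{remark}

\section{Syzygy modules}\label{sec:syz}

This section contains the proof of the following theorem.

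\begin{theorem}\label{thm:algebras}
For all $2\le r\le d$ one has $\cA_{d,r}=\cC_{d,r}$.
\end{theorem}

The idea is to continue the free resolution of $R$ over a Noether normalization by $r$ steps in the opposite direction, and to decompose the longer resolution into pure diagrams. Cones of Hilbert functions without Serre's condition were studied by Boij and Smith \cite{BSm}.

Let $P$ be a standard graded polynomial ring in $d$ variables over $\kk$. For a finitely generated graded $P$-module $M$ write $\beta_{i,j}(M)=\dim\Tor_i^P(M,\kk)_j$ and $h_j(M)=\sum_i(-1)^i\beta_{i,j}(M)$. For integers $e_0<\dots<e_p$, the {\em pure diagram} $\pi(e)$ has the entry $\prod_{l\ne i}|e_l-e_i|^{-1}$ in position $(i,e_i)$ for $0\le i\le p$, and zeros elsewhere. We need three published results.
\begin{enumerate}
\item[(F1)] If $p\le d$, there is a Cohen--Macaulay $P$-module of codimension $p$ whose Betti table is a positive multiple of $\pi(e)$ \cite{ES}.
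\item[(F2)] The Betti table of every finitely generated graded $P$-module is a nonnegative linear combination of pure diagrams \cite{BS}.
\item[(F3)] For $r\ge2$ the following are equivalent: $\depth M_{\mathfrak p}\ge\min\{r,\height\mathfrak p\}$ for all primes $\mathfrak p$ of $P$; $M$ is an $r$-th syzygy; $M$ is reflexive and $\Ext^i_P(\Hom_P(M,P),P)=0$ for $1\le i\le r-2$ \cite[Ch.~3]{EG}.
\end{enumerate}

\begin{lemma}\label{lem:extend}
Let $R$ be $r$-admissible of dimension $d$, and let $P\subseteq R$ be generated by a linear system of parameters. Then $\beta_{i,j}(R)=0$ unless $0\le j\le d$. Moreover, $R$ is the direct sum of a free $P$-module and of the $r$-th syzygy module in the minimal free resolution of a $P$-module $N$ generated in degrees $\ge0$.
\end{lemma}

\begin{proof}
Let $\Theta$ denote the system of parameters. There is a spectral sequence from the Koszul homology groups $H_{i+l}(\Theta;H^l_\mm(R))$ to $\Tor_i^P(R,\kk)$. By (A3) these groups vanish in degrees greater than $d$. This proves the first assertion.

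A standard graded algebra with $(S_2)$ is equidimensional. Hence every prime of $R$ has the same height as its contraction to $P$, and $R$ satisfies the conditions of (F3) as a $P$-module. Write $R$ as the direct sum of a graded free module and a module $M$ without free summands. Put $(-)^\vee=\Hom_P(-,P(-d))$, and let $G_\bullet$ be the minimal free resolution of $M^\vee$. By (F3) there is an exact sequence
\[
0\to M\to G_0^\vee\to\dots\to G_{r-1}^\vee\to N\to0,
\]
which defines $N$. Since $M$ has no free summand, its image contains no minimal generator of $G_0^\vee$. Thus the sequence is the beginning of the minimal resolution of $N$. It remains to show that $\Tor_{r-1}^P(M^\vee,\kk)_t=0$ for $t>d$.

Let $F_\bullet$ be the minimal resolution of $M$. The complex $F_\bullet^\vee$ has its generators in degrees between $0$ and $d$. Its cohomology modules are $E^0=M^\vee$ and, by local duality, $E^j=K^{d-j}(R)$ for $j\ge1$. Consider the spectral sequence
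\[
\Tor_i^P(E^j,\kk)_t\ \Longrightarrow\ H^{j-i}(F_\bullet^\vee\otimes\kk)_t
\]
for $t>d$. Its abutment is zero. No nonzero differential leaves $\Tor_{r-1}^P(E^0,\kk)_t$, and those arriving there start from subquotients of $\Tor_{r+j}^P(E^j,\kk)_t$ with $j\ge1$. These groups vanish, since (A2) gives $r+j+\reg E^j\le d$. Therefore $\Tor_{r-1}^P(E^0,\kk)_t=0$.
\end{proof}

Call a function $\psi$ on an interval of integers {\em completely monotone} if its divided differences satisfy $(-1)^a\psi[x_0,\dots,x_a]\ge0$ for all $a\ge0$ and all distinct $x_0,\dots,x_a$ in the interval. Every divided difference is a convex combination of divided differences of the same order at consecutive integers. So it is enough that $(-\delta)^a\psi\ge0$ for all $a$. By the Leibniz rule, products of completely monotone functions are completely monotone. Two examples are $1/(x-e)$ for $x>e$, and $\binom{d-x}k$ for $x\le d$. Indeed,
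\begin{equation}\label{eq:binom}
(-\delta)^a\binom{d-x}k=\binom{d-x-a}{k-a}\qquad(x+a\le d).
\end{equation}

Let $\psi$ be any function on $\{r,\dots,d\}$, and let $0\le e_0<\dots<e_p\le d$ with $p\ge r$. The formula for a divided difference gives
\begin{equation}\label{eq:pure}
\sum_{i=r}^p(-1)^{i-r}\pi(e)_{i,e_i}\binom{e_i}r\psi(e_i)=\frac{(-1)^{p-r}}{r!}\,\chi[e_r,\dots,e_p],
\end{equation}
where
\[
\chi(x)=\psi(x)\prod_{l=0}^{r-1}\frac{x-l}{x-e_l}.
\]

\begin{lemma}\label{lem:positive}
If $R$ is $r$-admissible of dimension $d$, then $h_j\ge0$ for $j<r$, and
\[
\sum_{j=r}^d\binom jr\psi(j)\,h_j\ge0
\]
for every completely monotone function $\psi$ on $\{r,\dots,d\}$.
\end{lemma}

\begin{proof}
The free summand in Lemma~\ref{lem:extend} makes a nonnegative contribution to every $h_j$. The other summand $M$, the $r$-th syzygy of $N$, is generated in degrees $\ge r$. This proves the first assertion. For the second, we have
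\[
h_j(M)=\sum_{i\ge r}(-1)^{i-r}\beta_{i,j}(N).
\]
Decompose the Betti table of $N$ by (F2). Only diagrams $\pi(e)$ with $p\ge r$ contribute to this sum, and they have $e_0\ge0$ and $e_p\le d$. In particular $e_l\ge l$ for all $l$. Hence for $l<r$ the function
\[
\frac{x-l}{x-e_l}=1+\frac{e_l-l}{x-e_l}
\]
is completely monotone on $\{e_r,\dots,d\}$. So is $\chi$, and therefore \eqref{eq:pure} is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebras}]
Lemma~\ref{lem:positive} with $\psi(x)=\binom{d-x}k$ gives $\cA_{d,r}\subseteq\cC_{d,r}$. By Lemmas~\ref{lem:cone} and \ref{lem:CM}, it remains to prove that $w^{(q)}\in\cA_{d,r}$ for $r\le q<d$.

By (F1) there is a Cohen--Macaulay $P$-module $N_q$ of codimension $r+d-q$ with a pure resolution of type
\[
(0,1,\dots,r-1,\ q,q+1,\dots,d).
\]
Let $M_q$ be its $r$-th syzygy. It is generated by some number $\beta$ of elements of degree $q$, so $h_j(M_q)=0$ for $j<r$. For this degree sequence $\chi=\psi$. By \eqref{eq:pure} and \eqref{eq:binom}, the number $L_k(M_q)$ is positive for $k=d-q$ and zero otherwise. Thus the vector $u$ of $M_q$ is a positive multiple of $w^{(q)}$.

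All the modules $\Ext^j_P(M_q,P(-d))$ live in nonnegative degrees, because the degrees in the resolution are at most $d$. For $j\ge1$ the only nonzero one occurs at $j=d-q$. It is resolved by the dual of the resolution of $N_q$, and hence has regularity $d-(r+d-q)=q-r$. So $M_q$ satisfies the conditions in (A2) and (A3).

Now let $T=P[y_1,\dots,y_n]$ with $\deg y_i=1$, and let $T_{(j)}$ be the free $P$-module spanned by the monomials of degree $j$ in the $y_i$. Put $a=\lfloor\binom{n+q-1}q/\beta\rfloor$ and choose a graded surjection $T_{(q)}\to M_q^{\oplus a}$. The sum of its kernel and $(y_1,\dots,y_n)^{q+1}$ is an ideal of $T$. The quotient $R_n$ is standard graded, and as a $P$-module
\[
R_n\cong T_{(0)}\oplus\dots\oplus T_{(q-1)}\oplus M_q^{\oplus a}.
\]
The $y_i$ are nilpotent in $R_n$, so $R_n$ and $P$ have the same spectrum. By (F3) and the previous paragraph, $R_n$ is $r$-admissible. The first $q$ summands have total rank $O(n^{q-1})=o(a)$. Hence $u(R_n)/a$ tends to $u(M_q)$.
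\end{proof}

\begin{remark}
For $0\le i\le r$ and $x\ge r$ one has
\[
\binom{x-r+i}i=\binom xr\cdot\frac{r!}{i!}\prod_{l=0}^{r-i-1}\frac1{x-l}.
\]
Thus Lemma~\ref{lem:positive} extends the inequalities \eqref{eq:gpsy} to all $r$-admissible algebras, and in particular to $F$-pure algebras with $(S_r)$.
\end{remark}

\section{Products and slabs}\label{sec:slabs}

The algebras $R_n$ constructed above are not reduced. In this section we obtain two of the rays $w^{(q)}$ from simplicial complexes.

\begin{proposition}\label{prop:product}
For $2\le r\le d$ one has $w^{(r)}\in\cS_{d,r}$.
\end{proposition}

\begin{proof}
Let $K$ be the complex of subsets of $[n]$ of size at most $r$. Let $\Delta$ consist of the chains in the product poset $[n]\times[d-r+1]$ that use at most $r$ different first coordinates. This is the staircase triangulation of the product of $|K|$ with a $(d-r)$-simplex, and it is pure of dimension $d-1$.

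The local homology of $|K|$ is concentrated in degree $r-1$, and that of the simplex in degree $d-r$. By the K\"unneth formula, the local homology of $|\Delta|$ is concentrated in degree $d-1$. In other words, the link of a nonempty face has reduced homology only in its top dimension. Also $\Delta$ is homotopy equivalent to $K$, so $\widetilde H_i(\Delta)=0$ for $i<r-1$. By (C1), $\Delta$ satisfies $(S_r)$.

We count the chains with $s\ge r$ elements whose first coordinates fill a given $r$-set. There are $\binom{s-1}{r-1}$ choices for the steps at which the first coordinate increases. The second coordinate increases weakly at these $r-1$ steps and strictly at the others, which leaves $\binom ds$ choices. There are only $O(n^{r-1})$ chains using fewer than $r$ first coordinates. Therefore $u(\Delta)/\binom nr$ tends to $w^{(r)}$.
\end{proof}

The next construction is a multipartite, non-cyclic relative of the sum complexes of Linial, Meshulam and Rosenthal \cite{LMR}.

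\begin{proposition}\label{prop:slab}
For $2\le r\le d-1$ one has $w^{(d-1)}\in\cS_{d,r}$.
\end{proposition}

\begin{proof}
Let $B=\{-n,\dots,n\}$. Identify a point $x\in B^p$ with the set $\{(i,x_i):i\in[p]\}$, so that $B^p$ is the set of facets of the join $J$ of $p$ copies of the discrete set $B$. Let $\Delta$ be generated by the points $x\in B^d$ with $0\le x_1+\dots+x_d\le r-1$.

The link of a face of $\Delta$ with $d-p$ vertices, $p\ge1$, is a complex $\Gamma\subseteq J$ generated by the points of $B^p$ whose coordinate sum lies in some interval $[a,a+r-1]$. Let $\Gamma^-$ be generated by the points with sum at most $a+r-1$, and $\Gamma^+$ by those with sum at least $a$. Then $\Gamma^-\cup\Gamma^+=J$. The sums of the points containing a given face of $J$ fill an interval of integers, and therefore $\Gamma^-\cap\Gamma^+=\Gamma$.

Ordering the facets of $\Gamma^-$ by increasing sum gives a shelling, in which the minimal new face of $x$ is $\{(i,x_i):x_i>-n\}$. By symmetry $\Gamma^+$ is shellable too, and so is $J$. The Mayer--Vietoris sequence now shows that $\widetilde H_i(\Gamma)=0$ for $i<p-2$, and that $\widetilde H_{p-2}(\Gamma)$ is the cokernel of
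\[
\widetilde H_{p-1}(\Gamma^-)\oplus\widetilde H_{p-1}(\Gamma^+)\longrightarrow\widetilde H_{p-1}(J).
\]
For $p\ge r+1$ the first statement is all that (C1) requires. Suppose that $p\le r$. The group $\widetilde H_{p-1}(J)$ is spanned by the fundamental cycles of the spheres $\{x_1,x_1+1\}*\dots*\{x_p,x_p+1\}$. The facets of such a sphere have their sums in an interval $[c,c+p]$, which cannot contain both $a-1$ and $a+r$. Hence the sphere lies in $\Gamma^-$ or in $\Gamma^+$, and the cokernel vanishes. Thus $\Delta$ satisfies $(S_r)$.

Let $V$ be the number of $y\in B^{d-1}$ with $|y_1+\dots+y_{d-1}|\le n$; it has order $n^{d-1}$. Up to errors $O(n^{d-2})$, the complex $\Delta$ has $rV$ facets, $dV$ ridges, and no smaller faces. So $u(\Delta)/V$ tends to $(0,\dots,0,1,r)=w^{(d-1)}$.
\end{proof}

\section{Normal complexes}\label{sec:normal}

For $r=2$ the cone $\cC_{d,2}$ consists of the nonnegative, nondecreasing, convex sequences, and $w^{(q)}_s=\max\{s-q+1,0\}$. We prove the following.

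\begin{theorem}\label{thm:normal}
Let $r=2$ and $2\le q\le d$. Then $w^{(q)}\in\cS_{d,2}$ if and only if $q\in\{2,d-1,d\}$ or $(d,q)\in\{(5,3),(6,3),(6,4)\}$.
\end{theorem}

The obstruction comes from {\em free} ridges, that is, ridges lying in only one facet.

\begin{lemma}\label{lem:free}
If $\Delta$ is a normal complex of dimension $d-1$ and $2\le q\le d$, then
\begin{equation}\label{eq:free}
f_{q-2}\ge2f_{d-2}-(2d-q)f_{d-1}.
\end{equation}
Consequently, for any $r$ with $2\le r\le q$, if $w^{(q)}\in\cS_{d,r}$ then
\begin{equation}\label{eq:obstruction}
q(d-q)\le(r-1)(2d-q).
\end{equation}
\end{lemma}

\begin{proof}
For a facet $F$, let $\Phi(F)$ be the set of $v\in F$ such that $F\setminus\{v\}$ is free. If $A\subseteq\Phi(F)$, then every ridge of $F$ containing $F\setminus A$ is free. By (C2), the face $F\setminus A$ then lies in no other facet. Taking $|A|=d-q+1$, we obtain
\[
f_{q-2}\ge\sum_F\binom{|\Phi(F)|}{d-q+1}\ge\sum_F\bigl(|\Phi(F)|-d+q\bigr).
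\]
The number of free ridges is $\sum_F|\Phi(F)|$. Counting incidences between ridges and facets shows that it is at least $2f_{d-2}-df_{d-1}$. This gives \eqref{eq:free}.

The inequality \eqref{eq:free} is linear, so it holds on all of $\cS_{d,r}$. The vector $w^{(q)}$ has $f_{q-2}=0$ and $f_{d-2}/f_{d-1}=d(d-q)/(d-q+r-1)$. Substituting these values gives \eqref{eq:obstruction}.
\end{proof}

For the three exceptional pairs we build complexes from coverings of graphs. Graphs may have parallel edges, and an isolated vertex counts as a tree.

\begin{proposition}\label{prop:graphs}
Let $G$ be a connected graph with edge set $[d]$ which is not a tree. Let $\tau_s$ be the average, over all $s$-subsets $T$ of $[d]$, of the number of components of $G-T$ that are trees. Then $(\tau_0,\dots,\tau_d)\in\cS_{d,2}$.
\end{proposition}

We use an iterated homology cover. Such covers are a known way to control intersections of subgraphs; compare \cite{AS}.

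Fix a prime $p$. Let $H$ be a finite connected graph with oriented edges and a base vertex $v_0$. The vertices of the cover $H'$ lying over $v$ are the chains $x\in C_1(H;\F_p)$ with $\partial x=v-v_0$. For each such $x$ and each edge $a$ starting at $v$, there is an edge from $x$ to $x+a$. The graph $H'$ is finite and connected, and it has the following properties.
\begin{enumerate}
\item[(H1)] If a walk from $x$ to $x_1$ in $H'$ projects into a subgraph $A$ of $H$, then the chain $x_1-x$ is supported on $A$.
\item[(H2)] If a connected subgraph $A$ of $H$ contains a cycle, then each component of its preimage covers $A$ with degree at least $p$.
\end{enumerate}
The first is clear from the definition. The second holds because going around the cycle adds to $x$ a chain of order $p$.

Let $G''=(G')'$, and let $N$ be its degree over $G$. Color each edge of $G'$ and $G''$ by its image in $[d]$. For $T\subseteq[d]$, let $G'-T$ and $G''-T$ be obtained by deleting the edges with colors in $T$. Let $C_T(z)$ be the component of the vertex $z$ in $G''-T$. Call it {\em small} if it lies over a tree component of $G-T$, and {\em large} otherwise. Put
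\[
\sigma_T(z)=\{(i,C_{\{i\}}(z)):i\in T\}.
\]
The sets $\sigma_T(z)$ are the faces of a pure $(d-1)$-dimensional complex $\Delta_0$, whose facets are the sets $\sigma_{[d]}(z)$. The face $\sigma_T(z)$ depends only on $T$ and $C_T(z)$. For small components the converse holds as well.

\begin{lemma}\label{lem:small}
If $C_T(z)$ is small and $\sigma_T(z_1)=\sigma_T(z)$, then $z_1\in C_T(z)$.
\end{lemma}

\begin{proof}
Since $G$ is not a tree, $T\ne\emptyset$. Let $x,x_1$ be the images of $z,z_1$ in $G'$. Let $v$ be the image of $z$ in $G$, and let $C$ be the component of $v$ in $G-T$, which is a tree. Define $W$ to be the intersection, over $i\in T$, of the components of $x$ in the graphs $G'-\{i\}$.

Let $y$ be a vertex of $W$, lying over the vertex $v_1$ of $G$. By (H1), the chain $y-x$ is supported on $G-T$. Its boundary is $v_1-v$, so $v_1\in C$. Thus $W$ is contained in the preimage of the tree $C$, and hence $W$ is a forest.

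For each $i\in T$ there is a walk from $z$ to $z_1$ that avoids color $i$. By (H1), now applied to $G''\to G'$, the chain $z_1-z$ is supported on $W$. Its boundary is $x_1-x$. In a forest, such a chain must be the path from $x$ to $x_1$. The lift of this path starting at $z$ ends at $z_1$, and it avoids all colors in $T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:graphs}]
Over a tree component of $G-T$ there are exactly $N$ small components. Over any other component there are at most $N/p$ large ones, by (H2). Lemma~\ref{lem:small} therefore gives
\begin{equation}\label{eq:count}
u_s(\Delta_0)=N\tau_s+O(N/p),
\end{equation}
where, here and below, the implied constants depend only on $G$.

We make $\Delta_0$ normal by adding $O(N/p)$ faces. For every $T$ and every large component of $G''-T$, choose a vertex $z$ in that component. Let $Z$ be the subcomplex generated by the corresponding facets $\sigma_{[d]}(z)$. Take new vertices $a_1,\dots,a_d$, and let $\widehat Z$ be the complex with facets
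\[
F\cup\{a_1,\dots,a_{d-|F|}\},\qquad F\in Z.
\]
Ordering these facets by $|F|$ gives a shelling with minimal new faces $F$. Hence $\widehat Z$ is normal. It has $O(N/p)$ faces, and $\widehat Z\cap\Delta_0=Z$.

We check (C2) for $\Delta=\Delta_0\cup\widehat Z$. For a face outside $\Delta_0$ it follows from the normality of $\widehat Z$. Let $F=\sigma_T(z)$. The vertices $z_1$ with $F\subseteq\sigma_{[d]}(z_1)$ form a union of components of $G''-T$. Each of these components gives a connected set of facets, because the facets at the two ends of an edge of color $i$ can differ only in their vertex of color $i$. There are two cases.
\begin{itemize}
\item All these components are large. Then each of them contributes a facet of $Z$, and the facets of $\widehat Z$ containing $F$ connect them to one another.
\item One of them is small. Then it is the only one, by Lemma~\ref{lem:small}. If $F\notin\widehat Z$ we are done. Otherwise $F$ lies in a facet of $Z$. This facet belongs both to the connected set of facets of $\Delta_0$ containing $F$ and to that of $\widehat Z$.
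\end{itemize}
Thus $\Delta$ is normal. By \eqref{eq:count}, $u(\Delta)/N$ tends to $(\tau_0,\dots,\tau_d)$ as $p\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
For $r=2$, condition \eqref{eq:obstruction} is equivalent to
\[
(q-2)(d-q-1)\le2,
\]
and its solutions are exactly those listed in the theorem. The cases $q=d$, $q=2$ and $q=d-1$ are covered by Lemma~\ref{lem:CM} and Propositions~\ref{prop:product} and \ref{prop:slab}. For the other three we use the following graphs, each of which has $d$ edges and $k=d-q+1$ vertices.
\begin{center}
\begin{tabular}{|c|l|}
\hline
$(d,q)$ & $G$\\
\hline
$(5,3)$ & a triangle with two of its edges doubled\\
$(6,4)$ & a triangle with all of its edges doubled\\
$(6,3)$ & the complete graph $K_4$\\
\hline
\end{tabular}
\end{center}
In each of them, any $k$ edges form a connected spanning subgraph, which then has exactly one cycle. So a spanning subgraph with $j\ge k$ edges has no tree component. One with $j\le k$ edges has at most one cycle, and hence exactly $k-j$ tree components. Taking $j=d-s$ gives $\tau_s=\max\{s-q+1,0\}$, and Proposition~\ref{prop:graphs} applies.
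\end{proof}

\begin{remark}
These three graphs represent $U_{3,5}$, $U_{3,6}$ and $U_{4,6}$, the sporadic members of Matthews' list of uniform bicircular matroids \cite{Ma}.
\end{remark}

\section{Algebras versus complexes}\label{sec:compare}

We finish by comparing the two cones and recording what remains open.

\begin{theorem}\label{thm:compare}
Let $2\le r\le d$.
\begin{enumerate}
\item If $d\le r+2$, then $\cS_{d,r}=\cA_{d,r}$.
\item $\cS_{d,2}=\cA_{d,2}$ if and only if $d\le6$.
\item If $d\ge6r-5$, then $\cS_{d,r}\ne\cA_{d,r}$.
\end{enumerate}
In particular, $\cS_{d,r}=\cC_{d,r}$ for all $r$ when $d\le5$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:algebras} and Lemmas~\ref{lem:cone} and \ref{lem:CM}, the cones are equal exactly when $w^{(q)}\in\cS_{d,r}$ for all $r\le q<d$. If $d\le r+2$, then $q=r$ or $q=d-1$, and Propositions~\ref{prop:product} and \ref{prop:slab} give (1).

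For (3), take $q=3(r-1)$, which satisfies $r\le q<d$. Condition \eqref{eq:obstruction} becomes $d\le6(r-1)$, and so it fails.

Part (2) follows from Theorem~\ref{thm:normal} for $d\le6$, and from (3) for $d\ge7$. If $d\le5$, then $r=2$ or $d\le r+2$, which gives the last assertion.
\end{proof}

In positive characteristic, Stanley--Reisner rings are $F$-pure. So the cone spanned by the $F$-pure algebras with $(S_r)$ lies between $\cS_{d,r}$ and $\cA_{d,r}$, and we obtain the following.

\begin{corollary}
Let $\kk$ have positive characteristic. The $h$-vector of every $d$-dimensional $F$-pure standard graded $\kk$-algebra with $(S_r)$ satisfies
\[
h_0,\dots,h_{r-1}\ge0,\qquad L_0,\dots,L_{d-r}\ge0.
\]
If $d\le r+2$, or if $r=2$ and $d\le6$, these inequalities imply all linear inequalities valid for such algebras.
\end{corollary}

\begin{example}
The linear inequalities for three-dimensional normal complexes are generated by
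\[
h_0\ge0,\quad h_1\ge0,\quad h_2\ge0,\quad 2h_2+3h_3\ge0,\quad h_2+3h_3+6h_4\ge0.
\]
For six-dimensional normal complexes, \eqref{eq:free} with $q=3$ reads $f_1\ge2f_5-11f_6$. The vector $w^{(3)}=(0,0,0,1,2,3,4,5)$ has $f_1=0$, $f_5=28$ and $f_6=5$, so it violates this inequality. For large $n$, the corresponding algebra $R_n$ of Section~\ref{sec:syz} is therefore $2$-admissible, while its Hilbert function is not that of any normal complex.
\end{example}

For $r\ge3$ and $r+3\le d\le6r-6$ we do not know whether the two cones coincide. The first undecided case, and the only one among complexes of dimension five, is $(d,r)=(6,3)$. It depends on a single ray.

\begin{conjecture}
The vector $w^{(4)}=(0,0,0,0,1,3,6)$ lies in $\cS_{6,3}$. Hence $\cS_{d,r}=\cA_{d,r}$ whenever $d\le6$.
\end{conjecture}

We also do not know whether $\cS_{d,2}$ is polyhedral for $d\ge7$, or whether \eqref{eq:free} holds for all $F$-pure algebras with $(S_2)$.

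\end{document}
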